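\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem,geometry,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{dfn}{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\renewcommand{\Pr}{\mathbb{P}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Sparse graphs without a vertex-critical subgraph]{A short proof of the structure theorem for sparse graphs without a vertex-critical subgraph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Engelberg, Samotij, and Warnke located the number of edges at which a random $H$-free graph splits into $\chi(H)-1$ parts of prescribed bounded degree, for a class of vertex-critical graphs $H$ that contains every edge-critical graph. We give a much shorter proof of their theorem in its full generality. The $1$-statement is derived from one weighted count, which covers every number of edges up to the Tur\'an number and every distribution of the monochromatic edges. Besides the inequalities of Chernoff, Harris, and Janson, we use only the approximate structure theorem of Balogh, Morris, and Samotij, on which the original proof also rests.
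\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}

What does a graph usually look like if it has no subgraph isomorphic to a fixed graph $H$? Erd\H{o}s, Kleitman, and Rothschild~\cite{EKR} showed that it is bipartite when $H=K_3$. Kolaitis, Pr\"omel, and Rothschild~\cite{KPR} showed that it is $(\chi(H)-1)$-partite when $H$ is any clique. Pr\"omel and Steger~\cite{PS92} obtained the same conclusion for all \emph{edge-critical} $H$, meaning those whose chromatic number drops when a suitable edge is removed.

These counts are dominated by dense graphs. To see the sparse ones, one fixes the number of edges. Let $\cF_{n,m}(H)$ be the set of $H$-free graphs on $[n]=\{1,\dots,n\}$ with $m$ edges, where $m$ is at most the Tur\'an number $\ex(n,H)$, and let $F_{n,m}$ be a uniformly random member of this set. Following work of Pr\"omel and Steger~\cite{PS96}, the sharp threshold at which $F_{n,m}$ becomes $(\chi(H)-1)$-partite was found by Osthus, Pr\"omel, and Taraz~\cite{OPT} for odd cycles, and by Balogh, Morris, Samotij, and Warnke~\cite{BMSW} for cliques. For triangles, Jenssen, Perkins, and Potukuchi~\cite{JPP} have since described the structure in a range below this threshold.

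\subsection{The result -- edge-critical graphs}

Let $m_2(H)$ be the maximum of $(e_F-1)/(v_F-2)$ over all $F\subseteq H$ with $v_F\ge3$, and call $H$ \emph{strictly $2$-balanced} if $H$ is the only maximiser. Engelberg, Samotij, and Warnke proved the following statement, which settles a conjecture from~\cite{BMSW}.

\begin{thm}[\cite{ESW}]\label{thm:edge}
Let $H$ be edge-critical, strictly $2$-balanced, and not bipartite, and put $m_H=n^{2-1/m_2(H)}(\log n)^{1/(e_H-1)}$. There are $c_H,C_H>0$ such that the probability that $F_{n,m}$ is $(\chi(H)-1)$-partite tends to $0$ if $n\ll m\le c_Hm_H$, and to $1$ if $m\ge C_Hm_H$.
\end{thm}

\subsection{The result -- vertex-critical graphs}

Suppose that $\chi(H)=r+1\ge3$ and that $H$ is \emph{vertex-critical}, so that $\chi(H-v)=r$ for some vertex $v$. The \emph{criticality} of $H$, denoted by $k+1$, is the least number of edges in a star $S\subseteq H$ such that $H\setminus S$ (the graph $H$ without the edges of $S$) is $r$-colourable. We call the stars attaining this minimum \emph{critical}; they are the smallest critical stars of~\cite{ESW}. By minimality, a proper $r$-colouring of $H\setminus S$ gives all vertices of a critical star $S$ the same colour. In particular, $S$ is an induced subgraph of $H$.

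Let $\cG(r,k)$ consist of the graphs whose vertices can be split into $r$ sets, each inducing maximum degree at most $k$. Hundack, Pr\"omel, and Steger~\cite{HPS} proved that almost all $H$-free graphs lie in $\cG(r,k)$. The sparse version of this result concerns the following two classes.

\begin{dfn}
For an $r$-colouring of $V(H)$, let $M$ be the graph formed by the monochromatic edges. The graph $H$ is \emph{simple} if $M$ always contains a cycle or a copy of $K_{1,k+1}$. It is \emph{plain} if $M$ always contains a cycle, or is a copy of $K_{1,k+1}$, or has a vertex of degree above $k+1$, or has two nonadjacent vertices of degree $k+1$.
\end{dfn}

For a critical star $S$, let
\[
\eta_S=\max\left\{\frac{e_F-k-1}{v_F-k-2}: S\subsetneq F\subseteq H\right\},
\]
and let $\zeta_S$ be the least number of edges in a maximiser. Put $\eta=\min_S\eta_S$ and $\zeta=\max\{\zeta_S:\eta_S=\eta\}$, and define
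\begin{equation}\label{eq:mH}
m_H=\begin{cases}
n^{2-1/m_2(H)}&\text{if } m_2(H)>\eta,\\
n^{2-1/\eta}(\log n)^{1/(\zeta-k-1)}&\text{otherwise.}
\end{cases}
\end{equation}
This paper gives a new proof of the main theorem of~\cite{ESW}.

\begin{thm}[{\cite[Theorem~1.4]{ESW}}]\label{thm:main}
Let $H$ be a simple vertex-critical graph with chromatic number $r+1\ge3$ and criticality $k+1$. There is a constant $C_H$ such that
\[
\Pr\big(F_{n,m}\in\cG(r,k)\big)\to1\qquad\text{if } m\ge C_Hm_H.
\]
If $H$ is plain, then there is also a constant $c_H>0$ such that
\[
\Pr\big(F_{n,m}\in\cG(r,k)\big)\to0\qquad\text{if } n\ll m\le c_Hm_H.
\]
\end{thm}

We call these assertions the \emph{$1$-statement} and the \emph{$0$-statement}. An edge-critical graph is plain and has $k=0$. If it is also strictly $2$-balanced, then $\eta=m_2(H)$ and $\zeta=e_H$, so Theorem~\ref{thm:edge} is a special case.

\subsection{Relation to earlier work}

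The only earlier proof of Theorem~\ref{thm:main} that we know is that of~\cite{ESW}, which develops the method of~\cite{BMSW}. We quote no lemma of either paper, but we keep several of their ideas:
\begin{itemize}
\item the reduction to one partition and one monochromatic graph of maximum degree at most $k$;
\item the use of Janson's inequality, with degree cut-offs of orders $m/n$ and $m/(n\log n)$;
\item the vertex-by-vertex construction of a family with small codegrees in Section~\ref{sec:high};
\item the plan of the proof of the $0$-statement.
\end{itemize}
The simplification comes from the changes described in Section~\ref{sec:outline1}.

Several standard devices also appear. Weighting graphs by a fugacity is the point of view of~\cite{JPP}, and amplifying a bound by taking unions of independent copies goes back at least to~\cite{BT}. Lemma~\ref{lem:rigid} is a version of the unique colourability argument of~\cite{PS95}. Lemma~\ref{lem:girth} uses switchings of the kind found in~\cite{MWW}, in place of the Poisson limit theorem~\cite{Bol} applied in~\cite{ESW}. The averaging over orderings in Section~\ref{sec:high} is in the spirit of Hoeffding~\cite{Hoe}, and replaces the hypergraph tail estimate~\cite[Lemma~3.6]{BMSW}.

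\section{Outline of the proof}

\subsection{Where the threshold comes from}

The following heuristic is from~\cite{ESW}. Start with a graph in $\cG(r,k)$ and trade a properly coloured edge for a monochromatic one. This multiplies the number of graphs by a power of $n$, but it typically creates a monochromatic $K_{1,k+1}$, which must not extend to a copy of $H$. The second expression in~\eqref{eq:mH} is the point where the probability of having no extension becomes polynomially small. The first is the point where $H$-free graphs become approximately $r$-partite.

\subsection{The 0-statement}

Below $n^{2-1/m_2(H)}$, Harris's inequality shows that $H$-free graphs outnumber approximately $r$-partite ones. Above it, the same inequality makes the trade just described rigorous.

\subsection{The 1-statement}\label{sec:outline1}

The proof in~\cite{ESW} separates a dense case from a sparse one, divides the latter into low-degree and high-degree cases, and divides the last of these into regular and irregular cases, with a separate summation for each. We perform a single summation. Three changes make this possible.

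\emph{A free edge probability.} We bound the total weight of the exceptional graphs in a binomial model whose edge probability $p$ may be arbitrarily close to $1$. Write $1-p=(1-m/n^2)^t$. The logarithms of both our losses and our gains are linear in $t$, so the estimate is uniform in $p$ and there is no dense case.

\emph{A maximal packing of stars.} Take a maximal family of monochromatic copies of $K_{1,k+1}$ that pairwise share at most one vertex and use no vertex too often. If it has $s$ members, then Janson's inequality gains a large power of $n^{-s}$. Maximality shows that all the excess monochromatic edges of low degree cost only $n^{O(s)}$. This replaces the auxiliary subgraphs, orientations, and random orderings by which stars are selected in~\cite{ESW}.

\emph{A geometric mean.} We never enumerate the edges at vertices of high monochromatic degree, but leave them random. The resulting event has two probability bounds, one from the stars and one from the high-degree vertices. Their geometric mean pays for everything, so we need not ask which kind of defect dominates.

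\section{Preliminaries}

Throughout, $H$ is as in Theorem~\ref{thm:main}, $n$ is large, and
\[
h=v_H,\qquad \theta=m/n^2<1/2,\qquad \cF=\cF_{n,m}(H).
\]
Implicit constants depend only on $H$. Since $H$ contains a cycle, $m_2(H)>1$. Hence $\theta n$ is at least a positive power of $n$ whenever $m=\Omega(n^{2-1/m_2(H)})$. For a set or graph $\Lambda$, we write $\Lambda_p$ for the random subset or spanning subgraph that keeps each element or edge independently with probability $p$.

\subsection{Probabilistic inequalities}

We use Chernoff's bound $\Pr(X\le\mu-x)\le e^{-x^2/(2\mu)}$ for binomial and hypergeometric variables $X$ with mean $\mu$; see~\cite[Theorems~2.1 and~2.10]{JLR}. We also use the inequalities of Harris~\cite{Har} and Janson~\cite{Jan} in the following form. Let $(A_i)$ be a finite family of nonempty subsets of a set $\Lambda$, repetitions allowed, and let $p\le1/2$. Put $\mu=\sum_ip^{|A_i|}$ and $\bar\Delta=\sum p^{|A_i\cup A_j|}$, where the latter sum is over all ordered pairs with $A_i\cap A_j\ne\emptyset$, including those with $i=j$. Then
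\begin{equation}\label{eq:HJ}
e^{-2\mu}\le\Pr(\Lambda_p\text{ contains no }A_i)\le e^{-\mu^2/(2\bar\Delta)}.
\end{equation}
The lower bound transfers to sets of fixed size, as in~\cite[Lemma~3.2]{BMSW}.

\begin{lemma}\label{lem:harris}
If $\ell\le|\Lambda|/4$, then a uniformly random $\ell$-subset of $\Lambda$ contains no $A_i$ with probability at least $\exp\big(-2\sum_i(2\ell/|\Lambda|)^{|A_i|}\big)-e^{-\ell/4}$.
\end{lemma}

\begin{proof}
Apply~\eqref{eq:HJ} with $p=2\ell/|\Lambda|$. The set $\Lambda_p$ has fewer than $\ell$ elements with probability at most $e^{-\ell/4}$. Otherwise, a random $\ell$-subset of it is a uniformly random $\ell$-subset of $\Lambda$.
\end{proof}

The upper bound is used only through the next lemma. Put $c_0=(8rh)^{-h}/4$.

\begin{lemma}\label{lem:janson}
Let $F\subseteq H$ have at least one edge, let $R\subseteq V(F)$, and let $\Lambda$ be a graph on a subset of $[n]$. Let $\cR$ be a nonempty multiset of injections $R\to[n]$, each of which extends to at least $(n/4r)^{v_F-|R|}$ embeddings of $F$ into $\Lambda$. For $I\subseteq R$, let $\sigma(I)$ be the largest proportion of members of $\cR$ that have a common restriction to $I$, and set
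\[
\Phi=\min\left\{\frac{n^{|J\setminus R|}\,\theta^{e(F[J])}}{\sigma(J\cap R)}:J\subseteq V(F),\ e(F[J])\ge1\right\}.
\]
If $1-p=(1-\theta)^t$ with $t\ge1$, then the probability that no member of $\cR$ extends to an embedding of $F$ into $\Lambda_p$ is at most $e^{-c_0t\Phi}$.
\end{lemma}

\begin{proof}
First let $p=\theta$. Apply~\eqref{eq:HJ} to the edge sets $\varphi(E(F))$, indexed by the pairs $(x,\varphi)$ in which $x$ is a member of $\cR$ and $\varphi$ is an embedding into $\Lambda$ that extends $x$. Then $\mu\ge(4r)^{-h}\mu_0$, where $\mu_0=|\cR|n^{v_F-|R|}\theta^{e_F}$.

Fix $(x,\varphi)$. Suppose that the copy of $F$ given by $(x',\varphi')$ shares an edge with $\varphi(F)$, and let $J$ be the set of vertices that $\varphi'$ maps into $\varphi(V(F))$. The number of shared edges is at most $e(F[J])$, which is therefore positive. Given $J$, there are at most $h^h$ choices of $\varphi'|_J$, then at most $\sigma(J\cap R)|\cR|$ choices of $x'$, and then at most $n^{v_F-|R|-|J\setminus R|}$ choices of the rest of $\varphi'$. Summing over $J$ gives
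\[
\bar\Delta\le\mu\cdot(2h)^h\mu_0/\Phi\le(8rh)^h\mu^2/\Phi,
\]
so the probability is at most $e^{-2c_0\Phi}$. For general $t$, we may couple $\Lambda_p$ so that it contains $\lfloor t\rfloor\ge t/2$ independent copies of $\Lambda_\theta$.
\end{proof}

\subsection{Density bounds}

The next lemma records what we need from the definition of $m_H$.

\begin{lemma}\label{lem:density}
Fix $C\ge1$ and $0<c\le1$.
\begin{enumerate}[label=(\alph*)]
\item If $m\ge Cm_H$, then every $F\subseteq H$ with $e_F\ge1$ satisfies $n^{v_F}\theta^{e_F}\ge\theta n^2$. If also $v_F\ge3$, then $n^{v_F}\theta^{e_F}\ge C\theta n^2$.
\item If $m\ge Cm_H$, then some critical star $S$ satisfies $n^{v_F-k-2}\theta^{e_F-k-1}\ge C\log n$ for all $F$ with $S\subsetneq F\subseteq H$.
\item If $\eta\ge m_2(H)$ and $m\le cm_H$, then every critical star $S$ lies in some $F=F_S\subseteq H$ with $e_F>k+1$ and $n^{v_F-k-2}\theta^{e_F-k-1}\le c\log n$.
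\end{enumerate}
\end{lemma}

\begin{proof}
For large $n$, the function $m_H$ is the larger of the two expressions in~\eqref{eq:mH}. Part~(a) is trivial when $e_F=1$. Otherwise it follows from $\theta\ge Cn^{-1/m_2(H)}$ and $e_F-1\le m_2(H)(v_F-2)$.

Let $\theta_0=n^{-1/\eta}(\log n)^{1/(\zeta-k-1)}$. For $S\subsetneq F\subseteq H$, write $a=v_F-k-2\ge1$ and $f=e_F-k-1$. Then $n^a\theta_0^f$ grows polynomially if $f/a<\eta$, tends to zero if $f/a>\eta$, and equals $(\log n)^{f/(\zeta-k-1)}$ if $f/a=\eta$. For~(b), we have $\theta\ge C\theta_0$, and we take $S$ with $\eta_S=\eta$ and $\zeta_S=\zeta$. For~(c), we have $\theta\le c\theta_0$, and we take as $F_S$ a maximiser in the definition of $\eta_S$ with $\zeta_S$ edges.
\end{proof}

\section{On almost $r$-colourable graphs}

A \emph{partition} $\Pi$ is an unordered partition of $[n]$ into $r$ possibly empty classes $V_1,\dots,V_r$. We also write $\Pi$ for the complete multipartite graph with these classes, and $\Pi^c$ for its complement. Thus $G\setminus\Pi$ consists of the monochromatic edges of $G$. We call $\Pi$ \emph{balanced} if each class has at least $n/(2r)$ vertices. In that case $n^2/8\le e(\Pi)\le n^2/2$.

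Let $\cB(\Pi)$ be the set of subgraphs of $\Pi^c$ with maximum degree at most $k$, and let $\cB^*(\Pi)$ consist of those with no cycle of length at most $h$. For $B\subseteq\Pi^c$, let $\cG(\Pi,B)$ be the set of $m$-edge graphs $G$ with $G\setminus\Pi=B$. We shall compare everything with
\[
\Xi=\sum_{\Pi\text{ balanced}}\ \sum_{B\in\cB(\Pi)}|\cG(\Pi,B)|,\qquad\text{where}\quad|\cG(\Pi,B)|=\binom{e(\Pi)}{m-e(B)}.
\]

\subsection{Graphs with an unbalanced colouring}

Put $\gamma=1/(15r^2)$, and fix $0<\delta_0\le\gamma/2$ with $(10/\gamma)^{\delta_0}\le e^{\gamma/4}$.

\begin{lemma}\label{lem:unbalanced}
Suppose that $m\gg n$.
\begin{enumerate}[label=(\alph*)]
\item At most $e^{-\gamma m/2}\binom{\binom n2}{m}$ graphs $G$ with $m$ edges have $e(G\setminus\Pi)\le\delta_0m$ for some $\Pi$.
\item At most $e^{-\gamma m/2}|\cF|$ graphs $G$ with $m$ edges have $e(G\setminus\Pi)\le\delta_0m$ for some unbalanced $\Pi$.
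\end{enumerate}
\end{lemma}

\begin{proof}
Let $N=\binom n2$ in~(a) and $N=\ex(n,H)$ in~(b). Note that $|\cF|\ge\binom{\ex(n,H)}m$ and $\ex(n,H)\ge(1-1/r)n^2/2-r$. The identity
\[
e(\Pi)=\Big(1-\frac1r\Big)\frac{n^2}2-\frac12\sum_i\Big(|V_i|-\frac nr\Big)^2
\]
shows that every partition in question has $e(\Pi)\le(1-3\gamma)N$. Let $a=\lceil\gamma N\rceil\ge\gamma n^2/5$. For $j\le\delta_0m\le a/2$, we have $\binom{n^2}j\le(2n^2/a)^j\binom aj\le e^{\gamma m/4}\binom aj$. By Vandermonde's identity, each partition accounts for at most
\[
\sum_{j\le\delta_0m}\binom{n^2}j\binom{e(\Pi)}{m-j}\le e^{\gamma m/4}\binom{e(\Pi)+a}m\le e^{\gamma m/4}(1-\gamma)^m\binom Nm
\]
graphs. There are at most $r^n\le e^{\gamma m/4}$ partitions.
\end{proof}

\subsection{Graphs with several colourings}

Call $G$ \emph{rigid} if at most one partition $\Pi$ satisfies $\Delta(G\setminus\Pi)\le k+1$. A rigid graph lies in at most one family $\cG(\Pi,B)$ with $\Delta(B)\le k+1$.

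\begin{lemma}\label{lem:rigid}
Suppose that $m\gg n\log n$, that $\Pi$ is balanced, and that $B\subseteq\Pi^c$ has maximum degree at most $k+1$. Then at most $|\cG(\Pi,B)|/n$ members of $\cG(\Pi,B)$ are not rigid.
\end{lemma}

\begin{proof}
Let $\Pi'\ne\Pi$, and let $s\ge1$ be the least number of vertices that must change class to turn $\Pi$ into $\Pi'$. We claim that $e(\Pi\setminus\Pi')\ge sn/(4r^4)$. Each $V_i$ has a subset $U_i$ of size at least $n/(2r^2)$ that is its intersection with a class of $\Pi'$. If two of the $U_i$ lie in the same class of $\Pi'$, then the pairs between them prove the claim. Otherwise, each class of $\Pi'$ contains exactly one $U_i$, and at least $s$ vertices lie outside $\bigcup_iU_i$. Each of these is joined in $\Pi\setminus\Pi'$ to all of some $U_j$, and the claim follows again.

Let $G$ be a random member of $\cG(\Pi,B)$. Since $m-e(B)\ge m/2$, the number of edges of $G$ in $\Pi\setminus\Pi'$ is hypergeometric with mean at least $s\theta n/(4r^4)$. Each such edge contains one of the $s$ moved vertices, so if $\Delta(G\setminus\Pi')\le k+1$, then there are at most $(k+1)s$ of them. By Chernoff's bound, this has probability $e^{-\Omega(s\theta n)}$. Finally, at most $(rn)^s$ partitions $\Pi'$ have a given value of $s$, and $\theta n\gg\log n$.
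\end{proof}

\subsection{Monochromatic graphs with large girth}

\begin{lemma}\label{lem:girth}
For every balanced $\Pi$ and every $j$, a proportion $\Omega(1)$ of the $j$-edge members of $\cB(\Pi)$ lie in $\cB^*(\Pi)$.
\end{lemma}

\begin{proof}
We may assume that $k\ge2$. Fix $3\le g\le h$, and let $a_i$ count the $j$-edge members of $\cB(\Pi)$ that have exactly $i$ cycles of length $g$ and no shorter cycle. It suffices to prove that $a_0=\Omega(\sum_ia_i)$, since we may then apply this for $g=3,\dots,h$ in turn.

Given such a graph, choose a $g$-cycle, an edge $uv$ on it, and a vertex $x$ in the class of $u$ at distance at least $g+2$ from $u$. There are $\Omega(n)$ choices of $x$. If $x$ is isolated, replace $uv$ by $ux$. Otherwise, pick a neighbour $y$ of $x$ and replace $uv,xy$ by $ux,vy$. The result is a $j$-edge member of $\cB(\Pi)$ in which the chosen cycle is destroyed.

No cycle of length at most $g$ is created. Indeed, a cycle through a new edge contains either an old path from $\{u,v\}$ to $\{x,y\}$, which has length at least $g$, or both new edges and an old $u$--$v$ path avoiding $uv$, which has length at least $g-1$.

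In the new graph, $v$, $x$, $y$, and the vertices of the chosen cycle all lie within distance $g$ of $u$. Hence each graph results from $O(n)$ such switchings. Double counting gives an integer $K=O(1)$ with
\[
\sum_{i\le\ell}ia_i\le K\sum_{i<\ell}a_i\qquad\text{for all }\ell\ge1.
\]
Taking $\ell$ large shows that the average number of $g$-cycles is at most $K$, so $\sum_{i\le2K}a_i\ge\frac12\sum_ia_i$. Taking $\ell=1,\dots,2K$ gives $\sum_{i\le2K}a_i\le(K+1)^{2K}a_0$.
\end{proof}

As $|\cG(\Pi,B)|$ depends on $B$ only through $e(B)$, Lemma~\ref{lem:girth} yields
\begin{equation}\label{eq:girth}
\sum_{\Pi\text{ balanced}}\ \sum_{B\in\cB^*(\Pi)}|\cG(\Pi,B)|=\Omega(\Xi).
\end{equation}

\begin{cor}\label{cor:lower}
If $m\gg n\log n$, then $\Xi=O(|\cF|)$.
\end{cor}

\begin{proof}
Since $H$ is simple, $\Pi\cup B$ is $H$-free for every $B\in\cB^*(\Pi)$. Now count the rigid members of the families in~\eqref{eq:girth}, using Lemma~\ref{lem:rigid}.
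\end{proof}

\section{The 0-statement}

In this section $m\gg n$, so every graph in $\cG(r,k)$ has a partition with at most $kn\le\delta_0m$ monochromatic edges.

\subsection{Below the 2-density}

\begin{prop}\label{prop:below}
There is a $c_1>0$ such that $|\cF\cap\cG(r,k)|\ll|\cF|$ if $n\ll m\le c_1n^{2-1/m_2(H)}$.
\end{prop}

\begin{proof}
Let $F\subseteq H$ attain $m_2(H)$, and put $c_1=5^{-e_F}\gamma/8$. Apply Lemma~\ref{lem:harris} to the copies of $F$ in $K_n$, with $\ell=m$. The sum in that lemma is at most $n^{v_F}(5\theta)^{e_F}\le5^{e_F}c_1m=\gamma m/8$. Therefore
\[
|\cF|\ge\big(e^{-\gamma m/4}-e^{-m/4}\big)\binom{\binom n2}m,
\]
and Lemma~\ref{lem:unbalanced}(a) completes the proof.
\end{proof}

\subsection{Above the 2-density}

Proposition~\ref{prop:below} proves the $0$-statement when $m_2(H)>\eta$. The next proposition covers the remaining range.

\begin{prop}
Suppose that $H$ is plain and $\eta\ge m_2(H)$. There is a $c>0$ such that $|\cF\cap\cG(r,k)|\ll|\cF|$ if $c_1n^{2-1/m_2(H)}\le m\le cm_H$.
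\end{prop}

\begin{proof}
Let $2\alpha=1-1/m_2(H)\in(0,1)$, so that $\theta n\ge c_1n^{2\alpha}$. Note also that $m\ll n^2$. Take a balanced $\Pi$, a graph $B\in\cB^*(\Pi)$, and one of the $\Omega(n^2)$ pairs $uv\in\Pi^c$ whose ends are at distance more than $h$ in $B$. The graph $B^+=B+uv$ has no cycle of length at most $h$. Its maximum degree is at most $k+1$, and only $u$ and $v$ can have degree $k+1$.

Consider an embedding of $H$ into $\Pi\cup B^+$, and let $M\subseteq H$ be formed by the edges sent to $B^+$. Then $M$ has no cycle and no vertex of degree above $k+1$. If two vertices have degree $k+1$ in $M$, then they are sent to $u$ and $v$ and use the edge $uv$, so they are adjacent. As $H$ is plain, $M$ is a copy of $K_{1,k+1}$, and hence a critical star.

Take the graphs $F_S$ from Lemma~\ref{lem:density}(c). We have shown that $G\in\cG(\Pi,B^+)$ is $H$-free unless, for some critical star $S$, an embedding of $F_S$ sends $S$ into $B^+$ and its other edges into $G\cap\Pi$. Since $B^+$ contains at most two copies of $K_{1,k+1}$, there are $O(n^{v_{F_S}-k-2})$ candidate embeddings for each $S$. Apply Lemma~\ref{lem:harris} to the edges of $\Pi$, with $\ell=m-e(B^+)\ge m/2$. The sum in that lemma is
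\[
\sum_SO\big(n^{v_{F_S}-k-2}(16\theta)^{e_{F_S}-k-1}\big)=O(c\log n).
\]
By Lemma~\ref{lem:rigid}, if $c$ is small, then the proportion of graphs in $\cG(\Pi,B^+)$ that are both $H$-free and rigid is at least $n^{-\alpha}-e^{-m/8}-1/n\ge n^{-\alpha}/2$.

Now $|\cG(\Pi,B^+)|\ge\theta|\cG(\Pi,B)|$, and each $B^+$ arises from $O(n)$ pairs $(B,uv)$. Summing over $\Pi$, $B$, and $uv$, and using~\eqref{eq:girth}, we obtain
\[
|\cF|=\Omega\big(n^{-1}\cdot n^2\cdot n^{-\alpha}\theta\cdot\Xi\big)\gg\Xi.
\]
On the other hand, $|\cF\cap\cG(r,k)|\le\Xi+o(|\cF|)$ by Lemma~\ref{lem:unbalanced}(b).
\end{proof}

\section{Approximate 1-statement}

The following theorem is due to Balogh, Morris, and Samotij. \L uczak~\cite{Luc} had earlier derived it from the K\L R conjecture, which was then open. It is also the starting point of~\cite{ESW}.

\begin{thm}[{\cite[Theorem~1.7]{BMS}}]\label{thm:BMS}
Let $H$ be any graph with $\chi(H)=r+1\ge3$. For each $\delta>0$ there is a $C$ such that, if $m\ge Cn^{2-1/m_2(H)}$, then all but $o(|\cF_{n,m}(H)|)$ graphs $G\in\cF_{n,m}(H)$ have a partition $\Pi$ with $e(G\setminus\Pi)\le\delta m$.
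\end{thm}

Call $\Pi$ \emph{optimal} for $G$ if it minimises $e(G\setminus\Pi)$. No vertex then has more neighbours in its own class than in another class, as moving it would improve $\Pi$. Theorem~\ref{thm:BMS} and Lemma~\ref{lem:unbalanced}(b) have the following consequence.

\begin{cor}\label{cor:approx}
For each $0<\delta\le\delta_0$ there is a $C$ such that, if $m\ge Cm_H$, then almost every $G\in\cF$ has a balanced optimal partition $\Pi$ with $e(G\setminus\Pi)\le\delta m$.
\end{cor}

\section{The 1-statement}

\subsection{A sufficient condition}

For a balanced $\Pi$, let $\cA(\Pi)$ be the set of graphs $G\in\cF$ for which $\Pi$ is optimal, $e(G\setminus\Pi)\le\delta m$, and $\Delta(G\setminus\Pi)>k$.

\begin{prop}\label{prop:main}
There are constants $0<\delta\le\delta_0$ and $C$ with the following property. If $m\ge Cm_H$ and $\Pi$ is balanced, then $\cA(\Pi)$ can be split into families $\cA(\Pi,B)$, indexed by $B\in\cB(\Pi)$, such that
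\begin{equation}\label{eq:main}
|\cA(\Pi,B)|\cdot p^{m-e(B)}(1-p)^{e(\Pi)-m+e(B)}\le n^{-3}
\end{equation}
for every $p\in[\theta,8\theta]$ with $p<1$.
\end{prop}

\begin{proof}[Proof of the $1$-statement, given Proposition~\ref{prop:main}]
Write $N=e(\Pi)$ and $\ell=m-e(B)$, and note that $\theta\le\ell/N\le8\theta$.

If $\ell<N$, take $p=\ell/N$. Then $\ell$ is a mode of the binomial distribution with parameters $N$ and $p$, so $\binom N\ell p^\ell(1-p)^{N-\ell}\ge1/(N+1)\ge n^{-2}$. If $\ell\ge N$, then we may let $p\to1$ in~\eqref{eq:main}, which shows that $\cA(\Pi,B)$ is empty. In both cases $|\cA(\Pi,B)|\le\binom N\ell/n$.

For a sufficiently large $C_H$, Corollaries~\ref{cor:approx} and~\ref{cor:lower} now give
\[
|\cF\setminus\cG(r,k)|\le o(|\cF|)+\sum_{\Pi\text{ balanced}}|\cA(\Pi)|\le o(|\cF|)+\Xi/n=o(|\cF|).\qedhere
\]
\end{proof}

It remains to prove Proposition~\ref{prop:main}. Choose $\rho\in(0,1)$ so small that
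\begin{equation}\label{eq:beta}
\beta:=2\rho\log(60/\rho)\le\frac{c_0}{32h^3},\qquad\text{and put}\qquad D=\left\lceil\frac{\beta\theta n}{\log n}\right\rceil\le\frac{2\beta\theta n}{\log n}.
\end{equation}
The constants $\eps$, $\delta$, and $C$ below are chosen after $\rho$. Fix a balanced $\Pi$ and a $p$ as in the proposition, and define $t\ge1$ and $\lambda$ by $1-p=(1-\theta)^t$ and $\lambda=p/(1-p)$. Since $\theta<1/2$,
\begin{equation}\label{eq:lambda}
1+\lambda\le e^{2t\theta}\le e^t\qquad\text{and}\qquad\lambda=p(1+\lambda)\le8\theta e^t.
\end{equation}
All the estimates that follow are uniform in $t$.

\subsection{Decomposing the monochromatic graphs}

A \emph{packing} in a graph $T$ is a family of copies of $K_{1,k+1}$ in $T$ such that any two share at most one vertex and no vertex lies in more than $D$ of them.

\begin{lemma}\label{lem:packing}
Every graph $T$ has a packing, of size $s\ge0$ say, such that $T$ can be reduced to a graph $B$ with $\Delta(B)\le k$ by deleting all edges at no more than $hs/D$ vertices, and at most $2h^3s$ further edges.
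\end{lemma}

\begin{proof}
Take a maximal packing, and delete all edges at the vertices that lie in $D$ of its stars. There are at most $hs/D$ such vertices. Let $Q$ be the graph of all pairs of vertices that lie in a common star of the packing, so that $\sum_u\deg_Q(u)\le h^2s$. As long as some vertex $u$ has current degree between $1$ and $2h\deg_Q(u)$, delete all edges at $u$. This removes at most $2h^3s$ edges. Let $B$ be the graph that remains.

Suppose that $\Delta=\Delta(B)>k$, and let $v$ have degree $\Delta$ in $B$. Every non-isolated vertex of $B$ has $Q$-degree less than $\Delta/(2h)$. We pick $k+1$ neighbours of $v$ in $B$, one at a time, avoiding the vertices already picked and all $Q$-neighbours of these and of $v$. If $\Delta\le2h$, then the relevant $Q$-degrees are zero, and at most $k<\Delta$ vertices are excluded at each step. Otherwise, fewer than $k+\Delta/2<\Delta$ are excluded. We thus obtain a star that spans no pair of $Q$ and whose vertices each lie in fewer than $D$ stars of the packing. This contradicts maximality.
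\end{proof}

For each $T\subseteq\Pi^c$, fix one outcome $s(T)$, $B(T)$ of Lemma~\ref{lem:packing}. Note that $s(T)=0$ implies $B(T)=T$. Let $\cT(B,s)$ be the set of graphs $T\subseteq\Pi^c$ with $\Delta(T)\le\rho\theta n$, $B(T)=B$, and $s(T)=s$.

\begin{lemma}\label{lem:weight}
For all $B$ and $s$, we have $\sum_{T\in\cT(B,s)}\lambda^{e(T)-e(B)}\le n^{7h^3ts}$.
\end{lemma}

\begin{proof}
Let $x=\rho\theta n$. Each $T\setminus B$ is an edge-disjoint union of $2h^3s$ graphs with at most one edge and $\lfloor hs/D\rfloor$ possibly empty stars with at most $x$ edges. By~\eqref{eq:lambda}, each piece of the first kind contributes a factor of at most $1+n^2\lambda\le n^{3t}$. Each piece of the second kind contributes at most
\[
n\sum_{j\le x}\binom nj\lambda^j\le n\sum_{j\le x}\Big(\frac{8e^t}\rho\Big)^j\frac{x^j}{j!}\le n\Big(\frac{60}\rho\Big)^{tx}=ne^{t\beta\theta n/2}\le n^{tD}.
\]
The product of these factors is at most $n^{6h^3ts+hts}$.
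\end{proof}

\subsection{The weighted count}

For $Y\subseteq[n]$, let $\Gamma_Y$ be the random graph in which each pair that belongs to $\Pi$ or meets $Y$ is an edge with probability $p$, independently. Call a vertex \emph{rich} if it has at least $\rho\theta n$ neighbours in every class of $\Pi$. The next two lemmas are proved in Sections~\ref{sec:low} and~\ref{sec:high}. In both, $m\ge Cm_H$ for a sufficiently large $C$.

\begin{lemma}\label{lem:low}
If $T\subseteq\Pi^c$ has a packing of size $s$, then $T\cup\Pi_p$ is $H$-free with probability at most $n^{-16h^3ts}$.
\end{lemma}

\begin{lemma}\label{lem:high}
There is a constant $\eps>0$ such that, if $|Y|\le\eps n$, then the probability that $\Gamma_Y$ is $H$-free and all vertices of $Y$ are rich in $\Gamma_Y$ is at most $e^{-6t\theta n|Y|}$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Let $\delta=\min\{\delta_0,\rho\eps/2\}$. Given $G\in\cA(\Pi)$, let $Y$ be the set of vertices with degree at least $\rho\theta n$ in $G\setminus\Pi$, and let $T$ consist of the edges of $G\setminus\Pi$ that avoid $Y$. Put $G$ into $\cA(\Pi,B(T))$; this choice does not depend on $p$. We have $|Y|\le2\delta m/(\rho\theta n)\le\eps n$, and all vertices of $Y$ are rich because $\Pi$ is optimal. Moreover, $s(T)$ and $|Y|$ are not both zero, since $\Delta(G\setminus\Pi)>k$.

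Fix $B$, a set $Y$ of size $b\le\eps n$, and a graph $T\in\cT(B,s)$ whose edges avoid $Y$. If $G$ gives rise to $(Y,T)$, then $G\setminus T$ is a possible value of $\Gamma_Y$, and its probability is at least
\[
\lambda^{m-e(T)}(1+\lambda)^{-e(\Pi)-nb}.
\]
For each of these values, $T\cup\Gamma_Y$ is $H$-free and all vertices of $Y$ are rich. Both Lemma~\ref{lem:low} and Lemma~\ref{lem:high} bound the probability of this event, so it is at most the geometric mean $n^{-8h^3ts}e^{-3t\theta nb}$ of the two bounds.

The left-hand side of~\eqref{eq:main} equals $|\cA(\Pi,B)|\lambda^{m-e(B)}(1+\lambda)^{-e(\Pi)}$. Summing over $Y$ and $T$, and using~\eqref{eq:lambda} and Lemma~\ref{lem:weight}, we find that it is at most
\begin{multline*}
\sum_{(s,b)\ne(0,0)}n^b(1+\lambda)^{nb}\,n^{-8h^3ts}e^{-3t\theta nb}\sum_{T\in\cT(B,s)}\lambda^{e(T)-e(B)}\\
\le\sum_{(s,b)\ne(0,0)}n^{-h^3ts}\big(ne^{-t\theta n}\big)^b\le\sum_{(s,b)\ne(0,0)}n^{-4s-4b}\le n^{-3}.\qedhere
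\end{multline*}
\end{proof}

\subsection{The stars}\label{sec:low}

\begin{proof}[Proof of Lemma~\ref{lem:low}]
We may assume that $s\ge1$. Let $S$ be the critical star from Lemma~\ref{lem:density}(b). We apply Lemma~\ref{lem:janson} with $F=H\setminus S$, $R=V(S)$, and $\Lambda=\Pi$, where $\cR$ contains one isomorphism from $S$ to each star of the packing. Each of these stars lies inside one class of $\Pi$, and $F$ has a proper $r$-colouring that is constant on $R$. Hence each member of $\cR$ has the required number of extensions. If one of the extensions lies in $\Pi_p$, then $H\subseteq T\cup\Pi_p$.

By the definition of a packing, $\sigma(I)\le D/s$ if $|I|=1$, and $\sigma(I)\le1/s$ if $|I|\ge2$. Suppose that $F[J]$ has an edge. The term of $\Phi$ indexed by $J$ is at least
\begin{itemize}
\item $\theta n^2$ if $J\cap R=\emptyset$, by Lemma~\ref{lem:density}(a) applied to $F[J]$;
\item $\theta n\cdot s/D$ if $|J\cap R|=1$, for the same reason;
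\item $Cs\log n$ if $|J\cap R|\ge2$, by Lemma~\ref{lem:density}(b) applied to $S\cup F[J]$.
\end{itemize}
Since $s\le nD$, the first bound is at least the second. Taking $C\ge1/(2\beta)$, we conclude from~\eqref{eq:beta} that $c_0\Phi\ge c_0s\log n/(2\beta)\ge16h^3s\log n$.
\end{proof}

\subsection{The rich vertices}\label{sec:high}

\begin{proof}[Proof of Lemma~\ref{lem:high}]
We may assume that $Y\ne\emptyset$. Choose a vertex $v$ of $H$ and a proper colouring $\psi\colon V(H-v)\to[r]$. Put $W=N_H(v)$, $z=|W|$, and $d=\lfloor\rho\theta n/(3h)\rfloor\ge\rho\theta n/(4h)$. Let $\tau>0$ be small in terms of $\rho$ and $H$, let $L=2^z/\tau$, and let $\eps\le1/(8r)$ be small in terms of $L$ and $H$.

\smallskip\noindent\emph{Step 1: passing to a subset of $Y$.}
Suppose that all vertices of $Y$ are rich, and mark each of them independently with probability $1/2$. With probability $1/2-o(1)$, a given $y\in Y$ is marked and at least a third of its neighbours in every class are unmarked. So there is a set $Z\subseteq Y$ with $|Z|\ge|Y|/3$ such that
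\begin{equation}\label{eq:Z}
\text{each $y\in Z$ has at least $hd$ neighbours in each $V_i\setminus Z$.}
\end{equation}
There are at most $2^{|Y|}$ candidates for $Z$. It therefore suffices to fix a nonempty $Z\subseteq Y$, of size $b$ say, and to show that the probability that $\Gamma_Y$ is $H$-free and satisfies~\eqref{eq:Z} is at most $e^{-19t\theta nb}$.

\smallskip\noindent\emph{Step 2: collecting tuples.}
A \emph{box} is a product $\prod_{w\in W}N_w$ of pairwise disjoint $d$-sets $N_w\subseteq V_{\psi(w)}\setminus Z$. It \emph{belongs to} $y$ if $y$ is adjacent to all vertices of all the $N_w$. If~\eqref{eq:Z} holds, then some box belongs to each $y\in Z$.

We build a multiset $\cR$ of at most $bd^z$ tuples from $[n]^W$, starting from the empty one. At any moment, call $x\in[n]^W$ \emph{heavy} if, for some nonempty $I\subseteq W$, at least $Lbd^zn^{-|I|}$ current members of $\cR$ agree with $x$ on $I$. For each $I$, at most $n^{|I|}/L$ restrictions to $I$ are this popular. So there are never more than $2^zn^z/L=\tau n^z$ heavy tuples.

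For each $y\in Z$ in turn, reveal the edges from $y$ to $[n]\setminus Z$. If some box belongs to $y$, take the first such box in a fixed order, and add to $\cR$ all of its tuples that were not heavy before this step. At the end, for every $I\subseteq W$,
\begin{equation}\label{eq:codeg}
\text{at most $d^{z-|I|}+Lbd^zn^{-|I|}$ members of $\cR$ have any given restriction to $I$.}
\end{equation}

\smallskip\noindent\emph{Step 3: few vertices fail.}
Consider the moment just before the edges of $y$ are revealed. Call a box \emph{bad} if more than half of its tuples are heavy, and say that $y$ \emph{fails} if a bad box belongs to it. We claim that, conditionally on the past, $y$ fails with probability at most $e^{-40t\theta n}$.

Ordering each side $N_w$ of a box produces a sequence of $d$ tuples, the $j$th of which consists of the $j$th elements of the sides. This sequence determines the box and the orderings. If the orderings are random, then each tuple of the sequence is uniform in the box. By Markov's inequality, at least a third of the $(d!)^z$ orderings of a bad box therefore produce at least $d/4$ heavy tuples. In all, at most $2^d\tau^{d/4}n^{zd}$ sequences of $d$ tuples have this many heavy terms. A given box belongs to $y$ with probability $p^{zd}$, so $y$ fails with probability at most
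\[
\frac{3\cdot2^d\tau^{d/4}(pn)^{zd}}{(d!)^z}\le3\left(2\tau^{1/4}\Big(\frac{32eh}\rho\Big)^z\right)^d\le e^{-640\theta n}.
\]
Here we used $p\le8\theta$, $d\ge\rho\theta n/(4h)$, and the choice of $\tau$. If $\theta\le1/16$, then $p\le1/2$ and $t\le2p/\theta\le16$, so the claim follows. If $\theta>1/16$, then a box has at least $(\rho n/64h)^z\ge2\tau n^z$ tuples, so no box is bad and the claim is trivial.

Consequently, the probability that at least $b/2$ vertices fail is at most $2^be^{-20t\theta nb}$.

\smallskip\noindent\emph{Step 4: finding $H$.}
Condition on an outcome of the revealed edges in which~\eqref{eq:Z} holds and fewer than $b/2$ vertices fail. Then $|\cR|\ge bd^z/4$. We apply Lemma~\ref{lem:janson} with $F=H-v$, $R=W$, and $\Lambda=\Pi-Z$, none of whose edges has been revealed. The colouring $\psi$ supplies the required extensions, because $|Z|\le n/(8r)$. Each member of $\cR$ lies in the neighbourhood of some $y\in Z$, so an extension in $\Lambda_p$ forms a copy of $H$ together with $y$.

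By~\eqref{eq:codeg}, we have $\sigma(I)\le8\max\{1/(bd^{|I|}),\,L/n^{|I|}\}$. Suppose that $J\subseteq V(F)$ spans $f\ge1$ edges, and let $I=J\cap W$. Then
\[
\frac{n^{|J|-|I|}\theta^f}{\sigma(I)}\ge\frac18\min\left\{\Big(\frac\rho{4h}\Big)^h\frac bn\,n^{|J|+1}\theta^{f+|I|},\ \frac{n^{|J|}\theta^f}L\right\}\ge\frac{\theta nb}8\min\left\{\Big(\frac\rho{4h}\Big)^hC,\ \frac1{\eps L}\right\}.
\]
The second inequality uses $b\le\eps n$ and Lemma~\ref{lem:density}(a), applied to $H[J]$ and to $H[J\cup\{v\}]$, which has $|J|+1\ge3$ vertices and $f+|I|$ edges. For small $\eps$ and large $C$, we obtain $c_0\Phi\ge20\theta nb$. Hence $\Gamma_Y$ is $H$-free with conditional probability at most $e^{-20t\theta nb}$.

Adding the bound from Step~3 gives $(2^b+1)e^{-20t\theta nb}\le e^{-19t\theta nb}$, as required in Step~1.
\end{proof}

This completes the proof of Proposition~\ref{prop:main}, and with it the proof of Theorem~\ref{thm:main}.

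\end{document}
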